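# The Arc Length of the Optimal ROC Curve and the Sample Complexity of Testing with Finite Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many samples are needed to decide between two known distributions, with error probability $\delta$, when the samples arrive one at a time and the tester has $S$ memory states. The answer is governed by the arc length of the optimal ROC curve. Let $A(r)$ be the excess length of the part of this curve whose log-slope is at least $r$ in absolute value. For every pair of distributions at total variation distance at most $1/2$, the sample complexity is
$$\inf_{r>0}\ \frac{1}{A(r)}\left(\log\frac1\delta+\frac{\log^2(1/\delta)}{Sr}\right)$$
up to universal constant factors. The lower bound holds for all $S$, and the upper bound holds once $S$ exceeds a polylogarithmic threshold. For the coin problem with bias $\beta$, this gives the tradeoff $\Theta\big(\log(1/\delta)/\beta^2+\log^2(1/\delta)/(S\beta^3)\big)$. It also gives the optimal order of error decay in tandem networks.

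## 1 Introduction

Testing one simple hypothesis against another is among the best understood problems in statistics. Without constraints, the sample complexity is of order $\log(1/\delta)$ divided by the squared Hellinger distance [1]. The effect of compressing each sample to a few bits has also been analyzed for arbitrary pairs of distributions [13].

Memory constraints are less well understood, although their study goes back to Cover [7] and Hellman and Cover [8]; see [2] for a survey. Much of the finite-sample work concerns the *coin problem*: decide whether $n$ independent signs have mean $\beta$ or $-\beta$. With constant memory, only inverse polylogarithmic biases can be detected [6, 14]. At $\beta\asymp n^{-1/2}$, polynomially many states are necessary [4]. Braverman, Garg and Zamir [5] located the transition: for $\beta=n^{-c}$, $O(\log n)$ states suffice if $c<1/3$, and polynomially many are needed if $c>1/3$. This determines the number of memory *bits* up to a constant factor.

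A separate line of work concerns small error probabilities. Tay, Tsitsiklis and Win [15] showed that, with one bit of memory and finite Kullback–Leibler divergences, the error cannot decay faster than $\exp(-n^d)$ for any $d>1/2$.

Is there a formula that replaces the Hellinger distance when memory is limited, for arbitrary distributions and error probabilities? To our knowledge this question has remained open, and constant-factor bounds in all three parameters were not known even for coins.

In this paper, we give such a formula. Our starting point is Liu's treatment [9] of the length and area of the optimal ROC curve as measures of information, both described through the slope angle of the curve. A memory with $S$ states has a polygonal ROC curve with at most $S$ edges. We show that a suitable version of *length minus area* can increase only slowly as samples arrive. We then construct a test that matches the resulting bound.

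## 2 Background

### 2.1 An Illustrative Example

The following heuristic explains the method and is not used in the proofs.

Consider the ROC polygon of the memory in the coin problem. One more toss can replace an edge of length $\mu$ by a tent with base angles of order $\beta$. This adds about $\mu\beta^2$ to the length and $\mu^2\beta$ to the area. Whatever $\mu$ is, the length minus a fixed multiple of the area grows by $O(\beta^3)$. Each step creates at most $S$ vertices, which suggests that a successful test needs $nS\beta^3\gtrsim1$.

The exponent 3 for coins is due to [5], whose lower bound also follows success probabilities through the computation. The comparison of two potentials has a precedent in the maximum overhang problem [12], where a second moment is compared with a mean absolute difference.

Two obstacles remain. Discarding vertices also reduces the area, so the potential is not monotone. Moreover, Euclidean length cannot detect exponentially small errors. Section 4 deals with both.

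### 2.2 Finite-Memory Tests in a Probabilistic Setting

Let $X_1,X_2,\dots$ be independent samples from either $P$ or $Q$. An *$S$-state test of length $n$* starts from a fixed state $Z_0$ and computes
$$Z_t=f_t(Z_{t-1},X_t)\in\{1,\dots,S\},\qquad t=1,\dots,n.$$
It decides from $Z_n$. The maps $f_t$ may depend on $t$ and may use fresh randomness. This is a read-once branching program of width $S$. Equivalently, it is a tandem network of $n$ sensors with $S$-valued messages.

The *total error* is the sum of the two error probabilities. We write $n^*(S,\delta)$ for the smallest length of an $S$-state test with total error at most $\delta$. Fixing the random choices by averaging shows that deterministic tests have the same $n^*$.

Throughout, we assume
$$P\ne Q,\qquad \mathrm{TV}(P,Q)\le\tfrac12,\qquad 0<\delta\le\tfrac23,$$
and we put $\Lambda=\log(1/\delta)>0.4$. The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to universal positive constants. The values of $c,C$ may change from line to line.

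### 2.3 Arc Length of the Optimal ROC Curve

Let $p,q$ be densities of $P,Q$, and let $\ell=\log(p/q)\in[-\infty,\infty]$. The optimal ROC curve has length
$$\int\sqrt{p^2+q^2}=\sup_{v}\ \big(\mathbb E_P\sin v+\mathbb E_Q\cos v\big),$$
and the supremum is attained at the slope angle $v=\arctan(p/q)$ [9]. The excess of this length over $\sqrt2$ is an $f$-divergence, which was also studied by Österreicher [11]. We restrict it to the steep and flat parts of the curve:
$$A(r):=\int_{|\ell|\ge r}\left(\sqrt{p^2+q^2}-\frac{p+q}{\sqrt2}\right).$$
This is the length of those parts minus the length of their projection on the diagonal. The integrand equals $\frac{p+q}{\sqrt2}\big(\sqrt{1+\tanh^2(\ell/2)}-1\big)$, so
$$A(r)\asymp\int_{|\ell|\ge r}(p+q)\min(1,\ell^2).\tag{1}$$
In particular, $A(0)\le2-\sqrt2$ is comparable to the squared Hellinger distance.

## 3 Sample Complexity from ROC Arc Length

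Define
$$\mathcal N(S,\delta):=\inf_{r>0}\frac1{A(r)}\left(\Lambda+\frac{\Lambda^2}{Sr}\right).$$

**Theorem 1.** *There are universal constants $c,C>0$ with the following properties.*

*(a) For every $S\ge1$, we have $n^*(S,\delta)\ge c\,\mathcal N(S,\delta)$.*

*(b) If $S\ge C\big(\log^3(1/A(0))+\log(2+\Lambda)\big)$, then $n^*(S,\delta)\le C\,\mathcal N(S,\delta)$.*

The proofs are in Appendices E and H. It will be convenient to use
$$D:=\sup_{r>0}\ \min\!\left(1,\frac{Sr}{\Lambda}\right)A(r),\qquad\text{for which}\qquad \frac\Lambda D\le\mathcal N(S,\delta)\le\frac{2\Lambda}D.\tag{2}$$

Thus samples with $|\ell|\ge\Lambda/S$ can be used at full value. Weaker samples are discounted by the factor $S|\ell|/\Lambda$, and one loses only a constant factor by using a single scale of them. As $S\to\infty$, we recover the Hellinger formula.

## 4 Lower Bounding the Sample Size

### 4.1 A Variational Potential

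To a test with error probability $\alpha$ under $Q$ and $\gamma$ under $P$, associate the *point function*
$$y(s)=\alpha e^s+\gamma e^{-s},\qquad s\in\mathbb R.$$
We use this name for any function of this form with $\alpha,\gamma\ge0$. The *risk function* $h_Z$ of an observation $Z$ is the infimum of the point functions of all tests based on $Z$. It encodes the support function of the ROC curve, with $e^{2s}$ playing the role of the slope. A smaller risk function corresponds to a higher curve.

Let $\mathcal H$ be the class of positive functions $h\le e^{-|s|}$ that are infima of point functions. Since $e^sy(s)=\alpha e^{2s}+\gamma$, a positive function $h\le e^{-|s|}$ belongs to $\mathcal H$ exactly when $e^sh(s)$ is concave in the variable $e^{2s}$.

A planar convex body with support function $H$ has perimeter $\int H$ and area $\frac12\int(H^2-H'^2)$. We use logarithmic analogues of these quantities. For $h\in\mathcal H$, put $u=-\log h$ and $\rho(s)=e^{-|s|/\Lambda}$, and define
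$$\Phi(h):=\underbrace{\int(u-|s|)\,\rho\,ds}_{\text{length}}\ -\ \frac1{40}\underbrace{\int(1-u'^2)\,\rho\,ds}_{\text{area}}.$$

**Proposition 1.** *We have $\Phi(e^{-|s|})=0$, and $\Phi(h)\ge\Lambda^2/6$ whenever $h(0)\le\delta$. If $h_2\le h_1$ belong to $\mathcal H$ and $g=\log(h_1/h_2)$, then*
$$\Phi(h_2)-\Phi(h_1)\le2\int g\rho-\frac1{40}\int g'^2\rho.\tag{3}$$

The proof is in Appendix A. To obtain a monotone potential, we minimize over all higher curves:
$$\Phi^*(h):=\inf\{\Phi(\tilde h):\tilde h\in\mathcal H,\ \tilde h\le h\}.$$
The area term forces the minimizer to be smooth. To state this, let
$$T_rh(s):=\frac{h(s+r)+h(s-r)}{2\cosh r},\qquad T_\infty h:=0.$$
For finite $r$, the operator $T_r$ fixes every point function. Hence $T_rh\le h$ for $h\in\mathcal H$.

**Proposition 2.** *The infimum defining $\Phi^*$ is attained. Every minimizer $h$ satisfies*
$$h-T_rh\le C_0\min(1,r^2)\,h\qquad\text{for all }r\in[0,\infty],\tag{4}$$
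*where $C_0$ is universal.*

The proof is in Appendix B. We call $h\in\mathcal H$ *regular* if it satisfies (4).

### 4.2 The Effect of One Sample

Let $X\sim P$ and $X'\sim Q$ be independent, and put $R=\frac12|\ell(X)-\ell(X')|$.

**Proposition 3.** *Let $h\in\mathcal H$ satisfy $h\le h_Z$. The point function $y$ of any test based on $Z$ and one fresh sample satisfies*
$$y\ge\mathbb E\,T_Rh\ge c_0h,$$
*where $c_0>0$ is universal. Moreover, $\Pr(R\le3)\ge0.16$, and for every $r>0$,*
$$\mathbb E[\min(1,R^2);R\ge r]\lesssim A(r).$$

The proof is in Appendix C. The next proposition is the main estimate. It bounds the length that a single new vertex can add to a regular curve.

**Proposition 4.** *Let $h$ be regular. Let $R^\circ\ge0$ be a finite random variable with $\Pr(R^\circ\le3)\ge0.16$ and*
$$\mathbb E[\min(1,(R^\circ)^2);R^\circ\ge r]\le B/r\qquad\text{for all }r>0.$$
*If a point function $y$ satisfies $y\ge\mathbb E\,T_{R^\circ}h$, then*
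$$\int\log_+(h/y)\,ds\le CB.$$

The proof is in Appendix D. Together, these propositions show that each sample raises $\Phi^*$ by at most $C\Lambda D$. A successful test must raise it by $\Lambda^2/6$.

## 5 Attaining the Lower Bound

A counter for the coin problem needs about $1/\beta$ states. To use fewer, we store most possible counter values at low resolution. The clock schedules a time slot in which each range of values is updated at full resolution. Trading time for width in this way is related to the stack-free recursive majority of [5]. Our construction uses unbiased rounding and loses only a constant factor over all levels of the recursion.

**Proposition 5.** *Let $0<\beta\le1/2$ and $S_0\ge C\log^3(1/\beta)$. Signs of mean $\beta$ can be distinguished from signs of mean $-\beta$ by an $S_0$-state test of length $O(\beta^{-2}+\beta^{-3}/S_0)$, with each error probability at most $e^{-3}$.*

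The proof is in Appendix F. We then reduce the error by combining majority votes with classical AND–OR amplification [3, 10, 16].

**Proposition 6.** *Suppose an $S_0$-state test of length $T$ has each error probability at most $e^{-b}$, where $b\ge3$. If $S\ge8S_0$ and $S\ge C\log(2+\Lambda)$, then*
$$n^*(S,\delta)\lesssim T\left(1+\frac\Lambda b+\frac{S_0\Lambda^2}{Sb^2}\right).$$

The proof is in Appendix G. For general $P,Q$, we use one of two tests. The first sums slope angles. The second reduces each sample to a likelihood-ratio threshold event, in the spirit of [13], and applies Propositions 5 and 6.

## 6 Examples and Comparisons

### 6.1 The Coin Problem

For signs of mean $\pm\beta$, the value $|\ell|\asymp\beta$ is constant and $A(0)\asymp\beta^2$. Theorem 1 therefore gives the following.

**Corollary 1.** *If $0<\beta\le1/2$ and $S\ge C(\log^3(1/\beta)+\log(2+\Lambda))$, then*
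$$n^*(S,\delta)\asymp\frac{\log(1/\delta)}{\beta^2}+\frac{\log^2(1/\delta)}{S\beta^3}.$$
*The lower bound holds for every $S$.*

At constant error and bias $n^{-c}$ with $1/3<c<1/2$, the optimal width is thus $\Theta(n^{3c-1})$. At the transition $c=1/3$ found in [5], width $O(\log^3n)$ suffices. The same tradeoff holds for $N(\beta,1)$ against $N(-\beta,1)$, because there $A(\beta)\asymp A(0)\asymp\beta^2$ and $\sup_r rA(r)\asymp\beta^3$.

### 6.2 Tandem Networks

Let $\mathcal J=\mathrm{KL}(P\|Q)+\mathrm{KL}(Q\|P)$. By (1),
$$rA(r)\lesssim\int|p-q|\,|\ell|=\mathcal J.$$
Hence Theorem 1(a) gives $n^*\gtrsim\Lambda^2/(S\mathcal J)$. In the other direction, we can apply Theorem 1(b) with any fixed $r$ for which $A(r)>0$.

**Corollary 2.** *Suppose $\mathcal J<\infty$. Every tandem of $n$ sensors with $S$-valued messages has total error at least*
$$\min\left\{\tfrac23,\ \exp\big(-C\sqrt{nS\mathcal J}\big)\right\}.$$
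*For fixed $P,Q$, large $n$ and $C\log n\le S\le n$, the optimal total error is $\exp(-\Theta(\sqrt{nS}))$, with constants depending on $P,Q$.*

Under our standing assumptions, this improves the exponent $d>1/2$ of [15] to $d=1/2$ and covers every message alphabet.

### 6.3 Discussion of the Assumptions

Some lower limit on $S$ is necessary in Theorem 1(b). For constant $S$, the coin problem needs a number of samples superpolynomial in $1/\beta$ [6, 14]. We do not determine $n^*$ below our polylogarithmic threshold. The bound on total variation excludes nearly singular pairs, for which the unconstrained Hellinger formula also needs modification. Finally, our tests use the clock, while the lower bound applies also to time-invariant tests.

## 7 Conclusions

Above a polylogarithmic number of states, the sample complexity of finite-memory testing is determined up to universal constants by the arc length profile of the optimal ROC curve. The lower bound comes from a potential that balances length against area. The upper bound comes from a counter whose resolution is scheduled by the clock.

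## A Proof of Proposition 1

If $y$ is a nonzero point function, then $v=-\log y$ satisfies $|v'|\le1$ and $v''=v'^2-1\ge-1$. The function $u=-\log h$ is a supremum of such functions. Therefore
$$|u'|\le1,\qquad u''\ge-1\ \text{ as a measure},\qquad |s|\le u(s)\le|s|+u(0).\tag{5}$$

Clearly $\Phi(e^{-|s|})=0$. If $h(0)\le\delta$, then $u(s)-|s|\ge(\Lambda-2|s|)_+$. Since $\int\rho=2\Lambda$ and $\Lambda>0.4$,
$$\Phi(h)\ge\frac{e^{-1/2}\Lambda^2}2-\frac\Lambda{20}\ge\frac{\Lambda^2}6.$$

For (3), write $u_i=-\log h_i$. The function $g=u_2-u_1$ is nonnegative, bounded and Lipschitz, and
$$u_2'^2-u_1'^2=2u_2'g'-g'^2.$$
Integrating by parts and using (5) and $|\rho'|=\rho/\Lambda$, we get
$$\int u_2'g'\rho=-\int g\rho\,du_2'-\int gu_2'\rho'\le\left(1+\frac1\Lambda\right)\int g\rho\le\frac72\int g\rho.$$
Substituting into the definition of $\Phi$ proves (3), since $1+7/40\le2$. ∎

## B Proof of Proposition 2

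The area term is bounded, and the length term tends to infinity with $u(0)$. Hence $u(0)$ is bounded along a minimizing sequence. By (5), a subsequence converges locally uniformly. Its derivatives converge almost everywhere, because the functions $u+s^2/2$ are convex. The limit belongs to $\mathcal H$ by the concavity characterization, and it is a minimizer by dominated convergence.

Let $h$ be a minimizer. Fix $s$ and $0<r\le1$, and let $y$ be the point function that agrees with $h$ at $s\pm r$. It exists because a chord of a positive concave function on $(0,\infty)$ has nonnegative slope and intercept. Then $y(s)=T_ry(s)=T_rh(s)$.

The function $\min(h,y)$ is a competitor in the minimization, and $g=\log_+(h/y)$ vanishes outside $[s-r,s+r]$. Minimality and (3) give
$$\int g'^2\rho\le80\int g\rho.$$
On this interval, $\rho$ varies by a factor of at most $e^5$. Thus $m=\max g$ satisfies
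$$m^2\le2r\int g'^2\le Cr\int g\le Cr^2m.$$
It follows that
$$1-\frac{T_rh(s)}{h(s)}\le g(s)\le Cr^2.$$
For $r\ge1$, inequality (4) follows from $T_rh\ge0$. ∎

## C Proof of Proposition 3

On $\{|\ell|>3\}$ we have $\min(p,q)\le e^{-3}(p+q)$. Since $\int\min(p,q)\ge1/2$, both $P$ and $Q$ give $\{|\ell|\le3\}$ probability at least $1/2-2e^{-3}\ge0.4$.

Now $R\le\max(|\ell(X)|,|\ell(X')|)$. This gives $\Pr(R\le3)\ge0.16$. Together with (1), it also gives the tail bound. By (5), $T_rh\ge e^{-2r}h$, so we may take $c_0=0.16e^{-6}$.

Consider a test based on $Z$ and a fresh sample. Fixing the sample value $x$ leaves a test based on $Z$, with point function $y_x(s)=\alpha_xe^s+\gamma_xe^{-s}\ge h(s)$. Put $a=p(x)q(x')$ and $b=q(x)p(x')$. Integrating over both $x$ and $x'$,
$$y(s)=\iint\big(b\,\alpha_xe^s+a\,\gamma_xe^{-s}\big).$$
Where $ab>0$, let $t=\frac12\log(a/b)$. The integrand is then
$$\sqrt{ab}\,y_x(s-t)\ge\sqrt{ab}\,h(s-t).$$
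Elsewhere it is nonnegative. Exchanging $x$ and $x'$ changes the sign of $t$. Averaging the two resulting bounds and using $(a+b)/2=\sqrt{ab}\cosh t$, we obtain
$$y(s)\ge\iint\frac{a+b}2\,T_{|t|}h(s)=\mathbb E\,T_Rh(s).\qquad∎$$

## D Proof of Proposition 4

By adding a vanishing multiple of $\cosh s$ to $y$ and using monotone convergence, we may assume $\alpha,\gamma>0$. Then $y$ is a positive multiple of $\cosh(s-s_c)$ for some $s_c$. As in Appendix C, $h\le y/c_0$.

Put $f=h-y$ and $\zeta=f/y$. Since $T_ry=y$, the hypothesis becomes
$$\mathbb E\,T_{R^\circ}f\le0.\tag{6}$$
The function $e^sf(s)$ is concave in $e^{2s}$. So $I=\{f>0\}$ is a bounded interval $(s_-,s_+)$, which we may assume is nonempty. It suffices to prove $\int_I\zeta\le CB$.

Concavity also shows that, on $I$,
$$\frac{f(s)}{\sinh(s-s_-)}\ \text{ is nonincreasing},\qquad\frac{f(s)}{\sinh(s_+-s)}\ \text{ is nondecreasing}.\tag{7}$$
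Let $d(s)$ be the distance from $s\in I$ to the boundary of $I$. For $0\le r<w$ we have $\sinh(w-r)/\sinh w\ge e^{-r}(w-r)/w$. Hence (7) implies
$$T_rf(s)\ge c\,f(s)\qquad\text{for }r\le\min(3,d(s)/2).\tag{8}$$

**Step 1: a uniform bound.** By regularity, for every $r$,
$$T_rf(s)=f(s)-(h-T_rh)(s)\ge f(s)-C\min(1,r^2)\,y(s).$$
In (6), use (8) where it applies and this inequality otherwise. We obtain
$$\zeta(s)\le C\,\mathbb E\big[\min(1,(R^\circ)^2);R^\circ>\min(3,d(s)/2)\big]\le\frac{CB}{\min(1,d(s))}.$$

Let $b=\min(1,|I|/2)$. The last display gives $\zeta(s)\le CB/b$ when $d(s)\ge b$. For $s'\in(s_+-b,s_+)$, the first part of (7) gives $f(s')\le Cf(s_+-b)$, and we also have $y(s')\ge e^{-1}y(s_+-b)$. The left end of $I$ is symmetric. Thus $\zeta\le CB/b$ throughout $I$. In particular,
$$\text{every subinterval of }I\text{ of length at most }24\text{ contributes at most }CB.\tag{9}$$

**Step 2: long intervals.** By symmetry, it suffices to treat $I\cap(s_c,\infty)=(s_0,s_+)$. By (9), we may assume that its length $m$ exceeds $24$.

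Take $s\in[s_0+6,s_0+m/2]$. Then $d(s)\ge6$, so (8) applies for all $r\le3$. For larger $r$, we use $f\ge0$ on $I$ and $f\ge-y$ outside $I$. There are two ways to leave $I$.

- If $s+r\notin I$, then $r\ge m/2$, and $y(s+r)/(2\cosh r)\le y(s)$.
- If $s-r\notin I$, then $r\ge s-s_0\ge6$, and
$$\frac{y(s-r)}{2y(s)\cosh r}\le2e^{-2\min(r,\,s-s_c)}\le2e^{-2(s-s_0)}.$$

Consequently (6) gives
$$0.16\,c\,\zeta(s)\le\Pr(R^\circ\ge m/2)+2e^{-2(s-s_0)}\Pr(R^\circ\ge6),$$
and so
$$\zeta(s)\le CB\left(\frac1m+e^{-2(s-s_0)}\right).$$
This range of $s$ therefore contributes at most $CB$. At the midpoint $s_1=s_0+m/2$, we have $\zeta(s_1)\le CB/m$.

For $s\in(s_1,s_+)$, (7) gives $f(s)\le2e^{s-s_1}f(s_1)$. Since $s_1\ge s_c$, we also have $y(s)\ge\frac12e^{s-s_1}y(s_1)$. Hence $\zeta(s)\le4\zeta(s_1)$, and this range contributes at most $CB$ as well. The remaining interval $(s_0,s_0+6)$ is covered by (9). ∎

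## E Proof of Theorem 1(a)

Consider an $S$-state test of length $n$ with total error at most $\delta$, and let $h_t=h_{Z_t}$. We have $h_0=e^{-|s|}$ and $h_n(0)\le\delta$. By Proposition 3 and induction, every $h_t$ is positive and so belongs to $\mathcal H$. Proposition 1 gives
$$\Phi^*(h_0)\le0,\qquad\Phi^*(h_n)\ge\Lambda^2/6.\tag{10}$$

Put
$$\tau=\Lambda/S,\qquad R^\circ=R\,\mathbf 1\{R\le\tau\}\ \ (\text{with }R^\circ=0\text{ if }R=\infty),\qquad\varepsilon=\mathbb E[\min(1,R^2);R>\tau].$$
By (2), $A(r)\le D\tau/r$ for $r\le\tau$. Proposition 3 then shows that $\varepsilon\le CD$, and that $R^\circ$ satisfies the hypotheses of Proposition 4 with $B=C\tau D$.

Fix $t$, and let $h$ attain $\Phi^*(h_t)$. It is regular by Proposition 2. The optimal tests based on $Z_{t+1}$ threshold its likelihood ratio. Therefore
$$h_{t+1}=\min(y_0,\dots,y_S)$$
for at most $S+1$ point functions, each satisfying $y_j\ge\mathbb E\,T_Rh$.

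Regularity and $h\le c_0^{-1}\mathbb E\,T_Rh$ give
$$\mathbb E\,T_{R^\circ}h\le\mathbb E\,T_Rh+C_0\varepsilon h\le e^{C_0\varepsilon/c_0}\,\mathbb E\,T_Rh.$$
Thus $h^\flat=e^{-C_0\varepsilon/c_0}h$ is regular and satisfies $y_j\ge\mathbb E\,T_{R^\circ}h^\flat$ for every $j$.

Let $\tilde h=\min(h^\flat,y_0,\dots,y_S)$. It belongs to $\mathcal H$ and lies below both $h$ and $h_{t+1}$. By (3) and Proposition 4,
$$
\begin{aligned}
\Phi^*(h_{t+1})-\Phi^*(h_t)
&\le2\int\log(h/\tilde h)\,\rho\\
&\le C\Lambda\varepsilon+2\sum_j\int\log_+(h^\flat/y_j)\\
&\le C(\Lambda\varepsilon+SB)\le C\Lambda D.
\end{aligned}
$$
Summing over $t$ and using (10) gives $n\ge c\Lambda/D$. By (2), this proves the claim. ∎

## F Proof of Proposition 5

If $\beta$ exceeds a fixed small constant, a majority vote with $O(1)$ states suffices. So assume that $\beta$ is small. Set
$$L=\lceil\log_2(1/\beta)\rceil,\qquad K=K_0\sqrt L,\qquad M=KL,\qquad\sigma_0=\left\lfloor\frac{\min(S_0/K_1,\,1/\beta)}M\right\rfloor,$$
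where $K_0,K_1$ are large universal constants. Our assumptions ensure $\sigma_0\ge2\sqrt L$.

Let $\sigma_j=2^j\sigma_0$, and let $J\le L$ be the largest index with $\sigma_J\le1/(M\beta)$. Put $g_0=1$, and $g_j=2^j\lfloor\sigma_0/(2\sqrt L)\rfloor$ for $j\ge1$. Then $g_{j-1}$ divides $g_j$, and
$$\frac{\sigma_j}{4\sqrt L}\le g_j\le\frac{\sigma_{j-1}}{\sqrt L}\qquad(j\ge1).$$

**An ideal counter.** A position starts at $0$. A *$0$-run* adds $\sigma_0^2$ fresh signs to it, one at a time. For $j\ge1$, a *$j$-run* repeats the following four times: perform a $(j-1)$-run, then round the position randomly and without bias to a neighbouring point of $g_j\mathbb Z$. Thus a $j$-run uses $\sigma_j^2$ signs.

The ideal counter performs $V=\lceil200/(\beta\sigma_J)^2\rceil$ consecutive $J$-runs and outputs the sign of its position. It uses $N=V\sigma_J^2\in[200/\beta^2,201/\beta^2]$ signs.

The position is a drift of $\pm\beta$ per sign plus a martingale. Each rounding level contributes variance at most $N/L$, so the total variance is at most $2N$. By Kolmogorov's inequality, the martingale stays below $\beta N$ in absolute value with probability at least $0.99$. On this event the output is correct, and the position stays in $[-402/\beta,402/\beta]$.

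Within one $j$-run, the drift is at most $\beta\sigma_j^2\le\sigma_j$. The squared bounds on the martingale increments sum to at most
$$4\sigma_j^2+\sum_{i=1}^j\frac{\sigma_j^2}{\sigma_{i-1}^2}\,g_i^2\le5\sigma_j^2.$$
By the maximal form of Azuma's inequality, the position moves farther than $K\sigma_j$ from its start during this run with probability at most $2e^{-(K-1)^2/10}$. There are at most $2N$ runs in total. For large $K_0$, no such excursion occurs with probability at least $0.99$.

**Implementation.** Divide time into nested slots. A *$j$-slot* has a *core*, which is an interval of length $W_j$. Its *window* is the core enlarged by $K\sigma_j$ on each side.

- A $0$-slot lasts $\sigma_0^2$ steps.
- For $j\ge1$, a $j$-slot consists of four rounds. Each round consists of two $(j-1)$-slots, whose cores are the two halves of the window of the $j$-slot.
- The whole test consists of $V$ consecutive $J$-slots with core $[-402/\beta,402/\beta]$.

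The clock alone determines the current slot and window at every level.

The memory holds a level $j$ and a point of $g_j\mathbb Z$ in the current level-$j$ window. If $j\ge1$, it also holds a flag, *pending* or *done*, which is reset to pending at the start of each round. The updates are as follows.

- When a $(j-1)$-slot begins, a pending level-$j$ position in its core moves to level $j-1$.
- When that slot ends, the position is rounded to $g_j\mathbb Z$ and returns to level $j$ as done.
- A level-$0$ position adds each arriving sign. Positions at other levels ignore the samples.

Transfers between levels use no samples. A position that leaves its window, or lies outside the core at the start of a $J$-slot, enters an absorbing failure state.

Until failure, each round performs exactly one run of the next lower level. Whether a sample is used depends only on the past, so the signs that are used are independent with the original law. The test can therefore be coupled with the ideal counter, and it does not fail on the two events above. Each error probability is at most $0.02<e^{-3}$.

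**Resources.** We have $W_{j-1}=W_j/2+K\sigma_j$, that is,
$$\frac{W_{j-1}}{\sigma_{j-1}}=\frac{W_j}{\sigma_j}+2K.$$
Also $W_J/\sigma_J\le1608M$. Hence every level-$j$ window has length $O(M\sigma_j)$.

Level $0$ uses $O(M\sigma_0)$ states, which is at most $S_0/2$ for large $K_1$. All other levels and the failure state together use $O(LM\sqrt L)=O(L^3)$ states, which is also at most $S_0/2$.

A $j$-slot lasts $8^j\sigma_0^2$ steps. The total length is therefore
$$V8^J\sigma_0^2=\frac{N\sigma_J}{\sigma_0}\lesssim\frac1{\beta^3M\sigma_0}\lesssim\frac1{\beta^2}+\frac1{S_0\beta^3}.\qquad∎$$

## G Proof of Proposition 6

Let $m=\lfloor S/(8S_0)\rfloor$. We first compute a majority of $k$ independent runs of the given test. Store the number of votes for $P$ together with a pending/done flag. In each of $k$ rounds, process the possible counter values in batches of $m$, giving each value in the current batch its own $S_0$ working states.

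This uses at most $mS_0+2(k+1)$ states and $k\lceil k/m\rceil T$ samples. Since $b\ge3$, each error probability is at most
$$2^ke^{-bk/2}\le e^{-bk/4}.$$

Put
$$k_1=\lceil4(\Lambda+1)/b\rceil,\qquad k_2=\max\big(m,\lceil4\log(2+\Lambda)\rceil\big).$$
Our assumptions on $S$ leave room for any $k\le k_2$ and for two further states.

If $k_1\le k_2$, take $k=k_1$. The total error is at most $2e^{-\Lambda-1}\le\delta$. The length is at most $(k+k^2/m)T$, which has the required order.

Otherwise, take $k=k_2$ and put $\Lambda_0=bk/4$. Then $3\log(2+\Lambda)\le\Lambda_0<\Lambda+1$. The integer $N=\lceil2(\Lambda+1)/\Lambda_0\rceil$ satisfies
$$N\le\Lambda+2\le e^{\Lambda_0/2},\qquad N\lesssim\frac{\Lambda}{bk}.$$

Run $N$ groups of $N$ majority tests, and decide $P$ if every test in some group decides $P$. This needs two further states: one records that the current group has failed, and one records that an earlier group succeeded. The two error probabilities are at most $Ne^{-N\Lambda_0}$ and $(Ne^{-\Lambda_0})^N$. Both are at most $e^{-N\Lambda_0/2}\le e^{-\Lambda-1}$.

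Since $k\ge m$, the length is at most
$$\frac{2N^2k^2T}m\lesssim\frac{S_0\Lambda^2T}{Sb^2}.\qquad∎$$

## H Proof of Theorem 1(b)

**Coins.** Apply Proposition 5 with $S_0=\lfloor\min(S/8,C/\beta)\rfloor$. Its length is then $O(\beta^{-3}/S_0)$. Proposition 6 with $b=3$ shows that, for $S\ge C(\log^3(1/\beta)+\log(2+\Lambda))$, the coin problem can be solved with length
$$O\!\left(\frac\Lambda{\beta^2}+\frac{\Lambda^2}{S\beta^3}\right).\tag{11}$$

**Choosing a scale.** Put $\tau=K_2\Lambda/S$, where $K_2\ge1$ is a universal constant fixed in Case 1. Let $r_0=c\sqrt{A(0)}\le1$. By (1), we can choose $c$ so that $A(r_0)\ge A(0)/2$. Hence
$$D\lesssim\sup_{r\ge r_0}\min(1,r/\tau)\,A(r).$$
For $r\ge\tau$, the expression in the supremum is at most $A(\tau)$. For $r_0\le r<\tau$, summing over dyadic scales gives
$$\frac r\tau A(r)\le A(\tau)+2\sup_{r_0\le a\le\tau}\frac a\tau\big(A(a)-A(2a)\big).$$

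Write $\eta(a)=\max\{P(\ell\ge a),\,Q(\ell\le-a)\}$. By (1),
$$A(a)-A(2a)\lesssim\min(1,a^2)\,\eta(a),\qquad A(\tau)\lesssim\eta(\tau).$$
Taking $a=\tau$ when $\tau\ge1$ and $A(\tau)$ dominates, we see that one of two cases holds:

1. $\tau<1$ and $D\lesssim A(\tau)$.
2. Some $a\in[r_0,\tau]$ satisfies $D\lesssim(a/\tau)\min(1,a^2)\,\eta(a)$.

By (2), it suffices to construct a test of length $O(\Lambda/D)$ in each case.

**Case 1.** The centred slope angle $\arctan(p/q)-\pi/4$ has the sign of $\ell$. Its absolute value lies between $\frac13\min(1,|\ell|)$ and $\min(1,|\ell|)$. On $\{|\ell|\ge\tau\}$, let $\psi$ be this angle rounded towards zero to a multiple of $\tau/3$. Put $\psi=0$ elsewhere. Rounding loses a factor of at most two, so (1) gives
$$\Delta:=\mathbb E_P\psi-\mathbb E_Q\psi\asymp A(\tau),\qquad\mathbb E_P\psi^2+\mathbb E_Q\psi^2\lesssim\Delta,\qquad|\psi|\le1.$$

Take $n=\lceil C\Lambda/\Delta\rceil$. By the maximal form of Bernstein's inequality, under either hypothesis all partial sums $\sum_{i\le t}\psi(X_i)$, $t\le n$, stay strictly within $n\Delta/2$ of their means with probability at least $1-\delta/2$.

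On this event, the $t$-th partial sum lies within $n\Delta$ of $t(\mathbb E_P\psi+\mathbb E_Q\psi)/2$. Comparing the final sum with this midpoint gives the correct decision. The midpoint is known from the clock. Storing the sum therefore needs $O(1+n\Delta/\tau)=O(1+S/K_2)$ states, including an overflow state. This is at most $S$ for large $K_2$. The length is $O(\Lambda/A(\tau))=O(\Lambda/D)$.

**Case 2.** Exchanging $P$ and $Q$ if necessary, the event $G=\{\ell\ge a\}$ satisfies
$$P(G)=\eta:=\eta(a),\qquad Q(G)\le e^{-a}\eta.$$
It suffices to achieve length
$$O\!\left(\frac{\Lambda^2}{S\,\eta\,a\min(1,a^2)}\right).\tag{12}$$

Suppose first that $a\le6$. Record whether $G$ occurs in a block of $k=\max(1,\lfloor1/(2\eta)\rfloor)$ samples. Let $p',q'$ be the probabilities of this event under $P,Q$. Then
$$p'-q'\ge k\eta(1-e^{-a})(1-\eta)^{k-1}\ge\frac{1-e^{-a}}8\gtrsim a.$$
With probability $1/2$, keep the recorded bit. Otherwise, replace it by an independent bit of mean $1-(p'+q')/2$. Written as a sign, the result has mean $\pm\beta$, where $\beta=(p'-q')/2\gtrsim a$.

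Producing these signs doubles the number of states and multiplies the length by $O(1/\eta)$. Since $a\ge r_0$, our assumption on $S$ allows us to apply (11) with $\lfloor S/2\rfloor$ states. Since $a\le\tau$, we have $\Lambda/a^2\lesssim\Lambda^2/(Sa^3)$. This proves (12).

Suppose now that $a>6$. Decide $P$ if $G$ occurs in a block of $\lceil a/(2\eta)\rceil$ samples. This two-state test has error at most $e^{-a/2}$ under $P$. Under $Q$, its error is at most $(1+a/2)e^{-a}\le e^{-a/2}$. Proposition 6 gives length
$$O\!\left(\frac a\eta\left(1+\frac\Lambda a+\frac{\Lambda^2}{Sa^2}\right)\right).$$
Because $a\le K_2\Lambda/S$, the last term dominates up to a constant. This is again (12). ∎
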